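\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Ck}{\mathsf{C}}
\newcommand{\Sk}{\mathsf{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\pt}{\partial}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}

\title[Lorentz Invariance for the Bars--Green Equations]{Lorentz Invariance and Light-Front Limit for the Bars--Green Equations of Two-Dimensional QCD}
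\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bars--Green equations are the equal-time bound-state equations for mesons in two-dimensional QCD with infinitely many colors. For all quark masses and every total momentum $P$, we prove that their eigenvalues are exactly $\pm\sqrt{P^2+M_n^2}$, where $M_n^2$ are the eigenvalues of 't~Hooft's light-front equation, with the same multiplicities. So far this was supported by formal arguments and by numerics. We also prove that the equal-time wave functions converge in $L^2$ to the light-front wave functions as $P\to\infty$, and that the decay constants take their light-front values in every frame.

The proof rests on a Lax-type equation in the variable $P$, whose effect on the spectrum can be integrated explicitly, and on a ground state representation that controls the endpoint regions uniformly in $P$.
\end{abstract}

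\maketitle

\section{Introduction and Main Results}

We compare two eigenvalue problems for the mesons of quantum chromodynamics in $1+1$ dimensions with infinitely many colors. Both depend on a coupling $\lambda>0$ and on two quark masses $m_1,m_2\ge0$. Quantization on a light front leads to the \emph{'t~Hooft equation} \cite{tH}
\begin{equation}\label{eq:tH}\tag{tH}
M^2\phi(x)=\Big(\frac{m_1^2}{x}+\frac{m_2^2}{1-x}\Big)\phi(x)+2\lambda\,\pv\int_0^1\frac{\phi(x)-\phi(y)}{(x-y)^2}\,dy
\end{equation}
on $(0,1)$. We understand it through the closed quadratic form
\[
\tf(\phi)=\int_0^1\Big(\frac{m_1^2}{x}+\frac{m_2^2}{1-x}\Big)|\phi|^2\,dx+\lambda\int_0^1\!\!\int_0^1\frac{|\phi(x)-\phi(y)|^2}{(x-y)^2}\,dx\,dy ,
\]
defined for all $\phi\in L^2(0,1)$ for which it is finite. The spectrum is discrete, and we list it with multiplicity as $M_0^2\le M_1^2\le\cdots$. See \cite{FT,Hi} for the mathematical theory and \cite{FLZ} for exact results.

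Quantization at equal time in the Coulomb gauge, carried out by Bars and Green \cite{BG}, leads to a very different problem. For each mass $m$, the vacuum is described by an angle $\theta=\theta_m(p)$ solving the nonlinear \emph{gap equation}
\begin{equation}\label{eq:gap}\tag{G}
p\cos\theta(p)-m\sin\theta(p)=\frac\lambda2\,\pv\int_\R\frac{\sin(\theta(p)-\theta(q))}{(p-q)^2}\,dq .
\end{equation}
We always take the unique smooth monotone solution joining $-\pi/2$ to $\pi/2$, which minimizes the vacuum energy; see Proposition \ref{prop:vac}. The energy of a dressed quark is
\[
E_m(p)=m\cos\theta(p)+p\sin\theta(p)-\frac\lambda2\int_\R\frac{1-\cos(\theta(p)-\theta(q))}{(p-q)^2}\,dq .
\]
Given a total momentum $P\in\R$, put
\[
\theta_1=\theta_{m_1}(p),\quad \theta_2=\theta_{m_2}(P-p),\quad E_1=E_{m_1}(p),\quad E_2=E_{m_2}(P-p),
\]
regarded as functions of $p$, and
\[
\Ck(p,q)=\prod_{j=1}^2\cos\frac{\theta_j(p)-\theta_j(q)}2,\qquad \Sk(p,q)=\prod_{j=1}^2\sin\frac{\theta_j(p)-\theta_j(q)}2 .
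\]
A meson of energy $\omega$ is a solution $\varphi=(\varphi_+,\varphi_-)$ of the \emph{Bars--Green equations}
\begin{equation}\label{eq:BG}\tag{BG}
(E_1+E_2\mp\omega)\varphi_\pm(p)=\lambda\,\pv\int_\R\frac{\Ck(p,q)\varphi_\pm(q)-\Sk(p,q)\varphi_\mp(q)-\varphi_\pm(p)}{(p-q)^2}\,dq .
\end{equation}

If both quantizations describe the same relativistic theory, then $\omega^2-P^2$ must be independent of $P$ and must run through the numbers $M_n^2$. This is hard to see in \eqref{eq:BG}. The coefficients are defined through \eqref{eq:gap}, and $E_m$ is not a relativistic dispersion law. It is even negative near $p=0$ for light quarks \cite{KN}.

Bars and Green \cite{BG} showed, by formal operator calculations, that the Poincar\'e algebra closes on color singlets. They also showed that \eqref{eq:BG} formally reduces to \eqref{eq:tH} as $P\to\infty$ with $x=p/P\neq0,1$ fixed. Further arguments at the physical level are given in \cite{LTLY,KN}. The two spectra were compared numerically by Li, Wilets and Birse \cite{LWB} for $P=0$, and by Jia, Liang, Li and Xiong \cite{JLLX} for moving mesons. The latter authors single out a proof of Poincar\'e invariance of \eqref{eq:BG} at finite momentum as a remaining ``analytic challenge'' \cite[Section I]{JLLX}. We give such a proof, for all masses, and we identify the spectrum.

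\subsection*{Lorentz Invariance of the Spectrum}
With the Pauli matrices $\sigma_1,\sigma_3$, we write \eqref{eq:BG} as $L_P\varphi=\omega\sigma_3\varphi$. The operator $L_P$ is self-adjoint on $L^2(\R;\C^2)$, with domain and form domain
\[
\DD=\{f\in H^1: pf\in L^2\},\qquad \QQ=\{f\in H^{1/2}:|p|^{1/2}f\in L^2\}.
\]
The meson energies are the eigenvalues of the non-self-adjoint operator $A_P=\sigma_3L_P$.

\begin{thm}[Equivalence of the Spectra]\label{thm:spec}
Let $\lambda>0$, $m_1,m_2\ge0$ and $P\in\R$. Then $A_P$ has compact resolvent, and its eigenvalues, counted with algebraic multiplicity, are exactly
\[
\pm\,\omega_n(P),\qquad \omega_n(P)=\sqrt{P^2+M_n^2},\qquad n=0,1,2,\dots
\]
Unless $m_1=m_2=P=0$, the operator $L_P$ is positive definite, and $\QQ$ has a basis of eigenfunctions of $A_P$ that is orthogonal for $\langle L_P\cdot,\cdot\rangle$.
\end{thm}

\begin{remarks*}
1) Thus \eqref{eq:BG} has no complex or spurious eigenvalues in any frame, and no 't~Hooft state is missing. The chiral limit $m_1=m_2=0$ is included.

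2) The theorem concerns the equations \eqref{eq:tH} and \eqref{eq:BG}. We do not address their derivation from the gauge theory with finitely many colors.
\end{remarks*}

\subsection*{Wave Functions and Decay Constants}
Our second result matches the individual states.

\begin{thm}[Light-Front Limit]\label{thm:wave}
Let $(\phi_n)_{n\ge0}$ be any orthonormal basis of solutions of \eqref{eq:tH}, with eigenvalues $M_n^2$. Then there are solutions $\varphi^n(\cdot,P)\in\DD$ of \eqref{eq:BG} with $\omega=\omega_n(P)$, depending continuously on $P>0$ in $L^2$, such that the following holds.
\begin{itemize}
\item[(i)] $\int_\R(\varphi^n_+\overline{\varphi^l_+}-\varphi^n_-\overline{\varphi^l_-})\,dp=\omega_n(P)\,\delta_{nl}$ for all $P>0$.
\item[(ii)] As $P\to\infty$, we have in $L^2(\R,dx)$ that
\[
\varphi^n_+(xP,P)\to\phi_n(x)\mathbf 1_{(0,1)}(x),\qquad\varphi^n_-(xP,P)\to0 .
\]
\item[(iii)] For all $P>0$,
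\[
\int_\R\Big[(\varphi^n_++\varphi^n_-)\sin\frac{\theta_1+\theta_2}2+(\varphi^n_+-\varphi^n_-)\cos\frac{\theta_1-\theta_2}2\Big]dp=(\omega_n(P)+P)\int_0^1\phi_n\,dx .
\]
\end{itemize}
\end{thm}

\begin{remarks*}
1) The limit (ii) underlies the study of Ji's quasi-distributions \cite{Ji} in this model, where it has been used on formal and numerical grounds \cite{JLXY,JLZ}. It is not automatic that nothing survives outside $0<x<1$. For a different equal-time equation, Hoyer \cite{Ho} finds such contributions.

2) Up to normalization, the left side of (iii) is the vacuum-to-meson matrix element of the right-handed current, and $\int\phi_n$ is the light-front decay constant \cite{CCG}. Frame independence of the decay constants was tested numerically in \cite{JLLX}.

3) The functions $\varphi^n$ solve the exact evolution equation \eqref{eq:evol} in $P$.
\end{remarks*}

\subsection*{Strategy of Proofs}
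In Section \ref{sec:lax} we exhibit a first-order operator $K_P$ such that
\[
\frac{d}{dP}L_P=K_P+K_P^*,\qquad L_P\sigma_3K_P+K_P^*\sigma_3L_P=P\sigma_3 .
\]
These identities are a one-meson counterpart of the boost commutation relation of \cite{BG}. To prove them, we view the vacuum as a matrix function $U$ with $U^2=1$. The nonlocal terms then cancel because of this constraint and the product rule for the Hilbert transform. The same two facts give the Lax pair of G\'erard and Lenzmann for the half-wave maps equation \cite{GL18}, and we use their commutator formula from \cite[Lemma 3.1]{GL24}.

The identities imply that $R=A_P^{-1}$ obeys
\[
\frac{d}{dP}R=[Z,R]-PR^3
\]
with a bounded operator $Z$. As in the explicit formulas of \cite{Ge,GL24}, conjugation by the flow of $Z$ leaves an equation that can be solved by hand. It shows that $\omega^2-P^2$ is constant (Section \ref{sec:flow}).

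It remains to identify these constants as $P\to\infty$. The difficulty lies in the regions $p=O(1)$ and $P-p=O(1)$. There the formal limit is invalid, while the contribution to the quadratic form has the same order as that of the bulk. In Section \ref{sec:spectral} we find an explicit positive supersolution for $L_P-P\sigma_3$. The resulting ground state representation, in the spirit of \cite{FS}, gives both compactness and the sharp lower bound in Section \ref{sec:limit}. The vacuum is constructed in Appendix \ref{app}.

\section{Preliminaries and Notation}

Multiplying all momenta, masses and energies by $\rho>0$ replaces $\lambda$ by $\rho^2\lambda$. We therefore fix $\lambda=1/\pi$. The product $\langle\cdot,\cdot\rangle$ of $L^2$ is linear in the first entry, $\|\cdot\|$ is its norm, and $H^\infty=\bigcap_sH^s$.

\subsection*{The Half-Laplacian}
Let $\Hil f(p)=\frac1\pi\,\pv\int\frac{f(q)}{p-q}\,dq$, so that $\Hil^2=-1$. We put $|D|f=\Hil f'$ whenever $f'\in L^2$. Recall that
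\[
|D|f(p)=\frac1\pi\,\pv\int\frac{f(p)-f(q)}{(p-q)^2}\,dq,\qquad [f]^2:=\langle|D|f,f\rangle=\frac1{2\pi}\iint\frac{|f(p)-f(q)|^2}{(p-q)^2}.
\]
We use Cotlar's identity and an elementary commutator, namely
\begin{gather}
\Hil(fg)=(\Hil f)g+f\,\Hil g+\Hil(\Hil f\,\Hil g)\qquad(f,g\in H^1),\label{eq:cotlar}\\
\Hil(pf)=p\,\Hil f-\frac1\pi\int f\qquad(f,\,pf\in L^2).\label{eq:pH}
\end{gather}
The space $C_c^\infty$ is dense in $\DD$ and in $\QQ$, and $\QQ$ embeds compactly into $L^2$.

\begin{lem}\label{lem:dom}
Let $W$ be real with $W-2|p|\in L^\infty$. If $f\in\QQ$ and $F=(|D|+W)f\in L^2$, then $f\in\DD$ and $\|f\|_\DD\le C(\|F\|+\|f\|)$. If moreover $W$ is Lipschitz and $F\in H^1$, then $f'\in\DD$.
\end{lem}

\begin{proof}
For the first claim we may take $W=2|p|$. Let $\rho=\min(|p|,n)^{1/2}$. Since $(\rho(p)-\rho(q))^2\le(p-q)^2/(|p|+|q|)$, Hilbert's inequality gives
\[
\operatorname{Re}\langle|D|f,\rho^2f\rangle\ge[\rho f]^2-\frac1{2\pi}\iint\frac{|f(p)||f(q)|}{|p|+|q|}\ge-\|f\|^2 .
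\]
Testing the equation with $\rho^2f$ yields $2\|\rho^2f\|^2\le\|F\|\|\rho^2f\|+\|f\|^2$. Letting $n\to\infty$, we bound $\|pf\|$ and then $\||D|f\|$. The second claim follows by applying the first to difference quotients of $f$.
\end{proof}

We also note that $C_c^\infty(0,1)$ is a form core for $\tf$. Indeed, truncation reduces the matter to bounded $\phi$. Take logarithmic cutoffs $0\le\zeta_\epsilon\le1$, equal to $1$ near $\{0,1\}$, that tend to zero in $H^{1/2}$ and pointwise on $(0,1)$. Then $\tf(\zeta_\epsilon\phi)\to0$ by dominated convergence, and $(1-\zeta_\epsilon)\phi$ can be mollified.

\subsection*{The Vacuum}
With $u=(\cos\theta,\sin\theta)$ and $\hh=(m,p)$, the gap equation and the definition of $E=E_m$ together read
\begin{equation}\label{eq:vec}
Eu+\tfrac12|D|u=\hh .
\end{equation}
The following statement is proved in Appendix \ref{app}.

\begin{prop}\label{prop:vac}
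For every $m\ge0$, equation \eqref{eq:gap} has exactly one nondecreasing solution with $\theta'\in H^\infty$ and $\theta(\pm\infty)=\pm\pi/2$. It minimizes the vacuum energy \eqref{eq:energy}, it is odd, and $|\theta|<\pi/2$. Moreover
\[
p\theta'\in L^2,\qquad \lim_{|p|\to\infty}|p|\cos\theta=m,\qquad E-|p|\in L^\infty,\qquad E'-\sin\theta\in H^\infty .
\]
\end{prop}

The next identity is a version of the Hopf differential argument for half-harmonic maps, as in \cite{MS}.

\begin{lem}\label{lem:hopf}
We have $E^2=p^2+m^2-\frac2\pi+\frac14(\theta')^2$.
\end{lem}

\begin{proof}
Since $u\cdot u'=0$, equation \eqref{eq:vec} gives $u'\cdot\Hil u'=2\,\hh\cdot u'$. By \eqref{eq:cotlar} and \eqref{eq:pH},
\[
|\Hil u'|^2=|u'|^2+4\Hil(\hh\cdot u')=(\theta')^2+4\,\hh\cdot\Hil u'-\frac4\pi\int(\sin\theta)' .
\]
The last integral equals $2$. Now expand $E^2=|\hh-\frac12\Hil u'|^2$.
\end{proof}

\subsection*{The Operator $L_P$}
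From now on we use the relative momentum $k=p-P/2$. The two quarks have momenta $p_1=P/2+k$ and $p_2=P/2-k$. A prime or $\pt$ denotes $\pt_k$, and a dot denotes $\pt_P$ at fixed $k$. Hence
\begin{equation}\label{eq:dot}
\dot F=\tfrac12F'\ \text{ for functions of }p_1,\qquad \dot F=-\tfrac12F'\ \text{ for functions of }p_2 .
\end{equation}
On $\C^2\otimes\C^2$ consider the matrices
\[
U_j=\cos\theta_j\,\sigma_1+\sin\theta_j\,\sigma_3,\qquad h_j=m_j\sigma_1+p_j\sigma_3,
\]
acting on the $j$-th factor. Then $U_j^2=1$, and \eqref{eq:vec} becomes
\begin{equation}\label{eq:mat}
E_jU_j=h_j-\tfrac12|D|U_j .
\end{equation}
Let $\alpha_j=\pi/4-\theta_j/2\in(0,\pi/2)$. The vectors $\xi_j=(\cos\alpha_j,\sin\alpha_j)$ and $\xi_j^\perp=(-\sin\alpha_j,\cos\alpha_j)$ are eigenvectors of $U_j$ with eigenvalues $1$ and $-1$. Define an isometry $V(k):\C^2\to\C^2\otimes\C^2$ by
\[
V\varphi=\varphi_+e_++\varphi_-e_-,\qquad e_+=\xi_1\otimes\xi_2,\quad e_-=-\xi_1^\perp\otimes\xi_2^\perp .
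\]
As $\theta_1$ increases and $\theta_2$ decreases with $k$, we have
\begin{equation}\label{eq:signs}
e_\pm(k)\cdot e_\pm(l)=\Ck(k,l)>0,\qquad e_\pm(k)\cdot e_\mp(l)=-\Sk(k,l)\ge0 .
\end{equation}
Therefore the operator in \eqref{eq:BG} is
\[
L=L_P=E_1+E_2+V^*|D|V .
\]
We can write $L_P=|D|+2|k|+T_P$. Here $T_P$ is the sum of the bounded function $E_1+E_2-2|k|$ and the integral operator with kernel $(1-V(k)^*V(l))/\pi(k-l)^2$. The numerator of this kernel and its $P$-derivatives are $O(\min(1,|k-l|^2))$. By Schur's test, $T_P$ is bounded and is $C^1$ in $P$ for the operator norm.

By Lemma \ref{lem:dom}, $L_P$ is self-adjoint on $\DD$ with form domain $\QQ$. The operator $A_P$ is a bounded perturbation of the self-adjoint operator $\sigma_3(|D|+2|k|)$. Both $L_P$ and $A_P$ have compact resolvent. We set
\[
(\varphi|\psi)=\langle\sigma_3\varphi,\psi\rangle,\qquad \af_P(\varphi)=\langle L_P\varphi,\varphi\rangle-P(\varphi|\varphi).
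\]

\section{Lax Pair Structure}\label{sec:lax}

Define
\[
K=\dot V^*|D|V-\tfrac12(E_1-E_2)\pt,\qquad K^*=V^*|D|\dot V+\tfrac12\pt\circ(E_1-E_2).
\]
Since $E_1-E_2$ is bounded with bounded derivatives, these operators are bounded from $H^1$ to $L^2$ and are norm continuous in $P$. By \eqref{eq:dot},
\begin{equation}\label{eq:Ldot}
\dot L=K+K^* .
\end{equation}

\begin{lem}[Key Identity]\label{lem:key}
For all $P\in\R$ and $\varphi,\psi\in\DD$,
\[
\langle\sigma_3K\varphi,L\psi\rangle+\langle\sigma_3L\varphi,K\psi\rangle=P(\varphi|\psi).
\]
\end{lem}

\begin{proof}
By density, it suffices to prove $(L\sigma_3K+K^*\sigma_3L)\varphi=P\sigma_3\varphi$ for $\varphi\in C_c^\infty$. In the calculation below, $\Hil$ and $|D|$ act only on functions in $H^\infty$ or on $U_j$.

\medskip
\textbf{Step 1 (Lifting to $\C^2\otimes\C^2$).} Introduce the commuting matrices
\[
J=\tfrac12(U_1+U_2),\quad N=\tfrac12(U_1-U_2),\quad G=E_1U_1+E_2U_2,\quad Y=\tfrac12(E_1U_1-E_2U_2).
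\]
They satisfy
\[
J=V\sigma_3V^*,\qquad JN=0,\qquad NV=0,\qquad \dot G=Y',\qquad\dot J=\tfrac12N' .
\]
Since $U_j'$ anticommutes with $U_j$ and commutes with the other involution, we also have
\begin{equation}\label{eq:anti}
\tfrac12GN'+J'Y=0 .
\end{equation}
Put $\LL=G+J\circ|D|$ and $\BB=\pt\circ Y$. We claim that, on $H^\infty$,
\begin{equation}\label{eq:lift}
V\sigma_3L=\LL V,\qquad V\sigma_3K^*=\LL\dot V+\BB V .
\end{equation}
The first formula follows from $GV=(E_1+E_2)V\sigma_3$. Because $YV=\frac12(E_1-E_2)V\sigma_3$, the second is equivalent to
\[
G\dot V+\tfrac12(E_1-E_2)V'\sigma_3=0 .
\]
To check this, write $V'=V_1+V_2$, where in $V_j$ the derivative falls on the $j$-th tensor factor. Then $\dot V=\frac12(V_1-V_2)$. Differentiation exchanges the eigenspaces of $U_j$, so $GV_1=(E_2-E_1)V_1\sigma_3$ and $GV_2=(E_1-E_2)V_2\sigma_3$. This proves \eqref{eq:lift}.

Differentiate the first formula in \eqref{eq:lift} with respect to $P$ and subtract the second. By \eqref{eq:Ldot}, we get $V\sigma_3K=(\dot\LL-\BB)V-\dot V\sigma_3L$. Consequently, with $\Phi=V\varphi$,
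\begin{equation}\label{eq:goal}
V\sigma_3(L\sigma_3K+K^*\sigma_3L)\varphi=\big(\LL(\dot\LL-\BB)+\BB\LL\big)\Phi .
\end{equation}
We have to show that the right side equals $P\Phi$.

\medskip
\textbf{Step 2 (Cancellation of nonlocal terms).} We have $\dot\LL-\BB=\frac12N'\circ|D|-Y\pt$. Expanding with $|D|=\Hil\pt=\pt\Hil$ and using \eqref{eq:anti}, we obtain the operator identity
\[
\LL(\dot\LL-\BB)+\BB\LL=(GY)'+J\,\pt\,\big([Y,\Hil]+\tfrac12\Hil N'\Hil\big)\,\pt .
\]
Let $\widetilde N$ be the function $|D|N$. By \eqref{eq:mat},
\begin{equation}\label{eq:Y}
Y=\tfrac12(h_1-h_2)-\tfrac12\widetilde N .
\end{equation}
The matrix $h_1-h_2$ is affine in $k$ and $\int\Phi'=0$. Hence $[h_1-h_2,\Hil]\Phi'=0$ by \eqref{eq:pH}. As in \cite[Lemma 3.1]{GL24}, identity \eqref{eq:cotlar} and $\Hil\widetilde N=-N'$ give
\[
[\Hil,\widetilde N]=-N'-\Hil N'\Hil .
\]
So the right side of \eqref{eq:goal} is the local expression
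\[
(GY)'\Phi-\tfrac12J(N'\Phi')' .
\]

\medskip
\textbf{Step 3 (The local terms).} Differentiate $N\Phi=0$ three times and multiply by $J$. Since $JN=0$, this gives $J(N'\Phi')'=-\frac13JN'''\Phi$. With $U_j^\perp=\pt U_j/\pt\theta_j$, we have
\[
U_j'''=(\theta_j'''-(\theta_j')^3)U_j^\perp-3\theta_j'\theta_j''U_j .
\]
The matrix $U_j^\perp$ maps the range of $V$ into the kernel of $J$, while $JU_j\Phi=\Phi$. Therefore
\[
-\tfrac12J(N'\Phi')'=\tfrac16JN'''\Phi=-\tfrac18\big((\theta_1')^2-(\theta_2')^2\big)'\,\Phi .
\]
On the other hand, $GY=\frac12(E_1^2-E_2^2)$ and $p_1^2-p_2^2=2Pk$. Lemma \ref{lem:hopf} yields
\[
(GY)'=P+\tfrac18\big((\theta_1')^2-(\theta_2')^2\big)' .
\]
The two contributions add up to $P\Phi$.
\end{proof}

\section{Spectral Analysis of $A_P$}\label{sec:spectral}

Let $\epsilon_1,\epsilon_2$ be the standard basis of $\C^2$ and let $\vv=\epsilon_1\otimes\epsilon_1$. Then $\Psi:=J\vv=Vg$, where
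\[
g_+=\cos\alpha_1\cos\alpha_2>0,\qquad g_-=\sin\alpha_1\sin\alpha_2>0 .
\]
Equivalently,
\begin{equation}\label{eq:g}
2g_\pm=\cos\frac{\theta_1-\theta_2}2\pm\sin\frac{\theta_1+\theta_2}2 .
\end{equation}
For $m_1=m_2=0$, this is the known wave function of the massless pion \cite{KN}. Proposition \ref{prop:vac} shows that $g\in H^\infty$ and $\dot g\in\DD\cap H^\infty$. We also define
\begin{align*}
r_+&=m_1\sin\alpha_1\cos\alpha_2+m_2\cos\alpha_1\sin\alpha_2\ge0,\\
r_-&=m_1\cos\alpha_1\sin\alpha_2+m_2\sin\alpha_1\cos\alpha_2\ge0 .
\end{align*}

\begin{lem}\label{lem:g}
Pointwise on $\R$, we have $(L-P\sigma_3)g=r$ and $K^*g+L\dot g=\sigma_3g$.
\end{lem}

\begin{proof}
By \eqref{eq:mat}, $|D|\Psi=(h_1+h_2-G)\vv$. Since $G$ and $J$ commute,
\[
\LL\Psi=J(h_1+h_2)\vv=PJ\vv+J(m_1\epsilon_2\otimes\epsilon_1+m_2\epsilon_1\otimes\epsilon_2)=V(Pg+\sigma_3r).
\]
By \eqref{eq:lift}, this is the first claim. Next, \eqref{eq:lift}, \eqref{eq:anti} and \eqref{eq:Y} give
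\[
V\sigma_3(K^*g+L\dot g)=\LL\dot\Psi+(JY\vv)'=J\big(Y+\tfrac12\widetilde N\big)'\vv=\tfrac12J(h_1-h_2)'\vv=Vg .\qedhere
\]
\end{proof}

\begin{lem}[Ground State Representation]\label{lem:gsr}
Let $P\in\R$ and $\varphi\in\QQ$. With $w_\pm=\varphi_\pm/g_\pm$ and $\Psi_\pm=g_\pm e_\pm$,
\[
\af_P(\varphi)\ge\sum_{a=\pm}\int\frac{r_a}{g_a}|\varphi_a|^2\,dk+\frac1{2\pi}\sum_{a,b=\pm}\iint\Psi_a(k)\cdot\Psi_b(l)\,\frac{|w_a(k)-w_b(l)|^2}{(k-l)^2}\,dk\,dl .
\]
Every integrand on the right is nonnegative, and equality holds for $\varphi\in C_c^\infty$.
\end{lem}

\begin{proof}
Nonnegativity follows from \eqref{eq:signs}. For $\varphi\in C_c^\infty$, put $\Phi=V\varphi=\sum_aw_a\Psi_a$ and $\Xi=\sum_a|w_a|^2\Psi_a$. Since $\Psi_+(k)\perp\Psi_-(k)$, expansion gives
\[
|\Phi(k)-\Phi(l)|^2=(\Psi(k)-\Psi(l))\cdot(\Xi(k)-\Xi(l))+\sum_{a,b}\Psi_a(k)\cdot\Psi_b(l)\,|w_a(k)-w_b(l)|^2 .
\]
Divide by $2\pi(k-l)^2$, integrate, and add $\langle(E_1+E_2-P\sigma_3)\varphi,\varphi\rangle$. The left side becomes $\af_P(\varphi)$. Apart from the last sum, the right side becomes
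\[
\sum_a\int|w_a|^2g_a\big((L-P\sigma_3)g\big)_a\,dk,
\]
and Lemma \ref{lem:g} gives the equality. The general case follows by density and Fatou's lemma.
\end{proof}

\begin{prop}\label{prop:spec}
Assume $(m_1,m_2,P)\ne(0,0,0)$. Then $L_P$ is positive definite. The eigenvalues of $A_P$ are semisimple and have the form $\pm\Omega_n(P)$ with $0<\Omega_0\le\Omega_1\le\dots\to\infty$ and $\Omega_0\ge P$. There are eigenfunctions $\varphi^n$ for $\Omega_n$ such that
\begin{equation}\label{eq:norm}
(\varphi^n|\varphi^l)=\Omega_n\delta_{nl},
\end{equation}
and the functions $\varphi^n,\sigma_1\varphi^n$ form an orthogonal basis of $(\QQ,\langle L_P\cdot,\cdot\rangle)$. Finally, for $\varphi\in\QQ$,
\begin{equation}\label{eq:minmax}
\af_P(\varphi)\ge(\Omega_n-P)(\varphi|\varphi)\quad\text{if }(\varphi|\varphi^j)=0\text{ for all }j<n .
\end{equation}
\end{prop}

\begin{proof}
The matrix $\sigma_1$ commutes with $L$ and anticommutes with $\sigma_3$. Hence
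\[
2\langle L\varphi,\varphi\rangle=\af_P(\varphi)+\af_P(\sigma_1\varphi)\ge0
\]
by Lemma \ref{lem:gsr}. Suppose $L\varphi=0$. Then $\af_P(\varphi)=0$. If $m_1+m_2>0$, then $r_\pm>0$, so $\varphi=0$. If $P\ne0$, then $\af_P\ge0$ forces $(L-P\sigma_3)\varphi=0$, and again $\varphi=0$. As $L$ has compact resolvent, it is positive definite.

Now $R=A_P^{-1}=L^{-1}\sigma_3$ satisfies $\langle LR\varphi,\psi\rangle=(\varphi|\psi)$. Thus $R$ is compact, injective and self-adjoint on $(\QQ,\langle L\cdot,\cdot\rangle)$, and it anticommutes with $\sigma_1$. The spectral theorem gives all remaining claims, where $\Omega_0\ge P$ follows from $\af_P(\varphi^0)\ge0$.
\end{proof}

\section{Explicit Flow in the Total Momentum}\label{sec:flow}

For $P>0$, the operators $R=A_P^{-1}$ and $Z=\sigma_3KR$ are bounded on $L^2$. In operator norm, $R$ is $C^1$ and $Z$ is continuous in $P$. Let $\dagger$ denote the adjoint for $(\cdot|\cdot)$, and note that $R^\dagger=R$.

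\begin{lem}[Lax Equation]\label{lem:lax}
For $P>0$, we have $Z+Z^\dagger=PR^2$ and
\[
\dot R=[Z,R]-PR^3 .
\]
\end{lem}

\begin{proof}
Let $f_1,f_2\in L^2$. Lemma \ref{lem:key} with $\varphi=Rf_1$ and $\psi=Rf_2$ reads
\[
(Zf_1|f_2)+(f_1|Zf_2)=P(Rf_1|Rf_2),
\]
which is the first claim. By \eqref{eq:Ldot},
\[
(\dot Rf_1|f_2)=-\langle\dot LRf_1,Rf_2\rangle=-(Zf_1|Rf_2)-(Rf_1|Zf_2).
\]
Hence $\dot R=-RZ-Z^\dagger R$. Now substitute $Z^\dagger=PR^2-Z$.
\end{proof}

Let $\UU(P)$, $P>0$, be the invertible operators on $L^2$ defined by $\dot\UU=Z\UU$ and $\UU(1)=1$.

\begin{prop}\label{prop:flow}
There are constants $0\le\beta_0\le\beta_1\le\cdots$ such that
\[
\Omega_n(P)=\sqrt{P^2+\beta_n}\qquad\text{for all }P>0 .
\]
Let $\varphi^n(1)$ be eigenfunctions as in Proposition \ref{prop:spec} for $P=1$. Then $\varphi^n(P)=\UU(P)\varphi^n(1)$ are such eigenfunctions for every $P>0$. They satisfy
\begin{equation}\label{eq:evol}
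\Omega_n\,\pt_P\varphi^n=\sigma_3K\varphi^n,
\end{equation}
and $(\varphi^n|g)/(\Omega_n+P)$ does not depend on $P$.
\end{prop}

\begin{proof}
Let $P_0>0$ and $A_{P_0}\varphi_0=\omega_0\varphi_0$ with $\omega_0>0$ and $\varphi_0\neq0$. Since $\omega_0\ge P_0$, the function $\omega=(P^2+\omega_0^2-P_0^2)^{1/2}$ is positive for all $P>0$. Put
\[
\varphi=\UU(P)\UU(P_0)^{-1}\varphi_0,\qquad z=(R-\omega^{-1})\varphi .
\]
As $\pt_P\omega^{-1}=-P\omega^{-3}$, Lemma \ref{lem:lax} gives the linear equation
\[
\dot z=Zz-P(R^2+\omega^{-1}R+\omega^{-2})z,\qquad z(P_0)=0 .
\]
Thus $z\equiv0$, which means $A_P\varphi=\omega\varphi$. Since $P_0$ is arbitrary, the flow maps the eigenspaces for positive eigenvalues bijectively onto each other and preserves $\omega^2-P^2$. This proves the formula for $\Omega_n$ and also \eqref{eq:evol}.

Next, Lemma \ref{lem:lax} gives
\[
\pt_P(\varphi^n|\varphi^l)=P(R^2\varphi^n|\varphi^l)=\frac{\dot\Omega_n}{\Omega_n}(\varphi^n|\varphi^l),
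\]
so \eqref{eq:norm} is preserved. Finally, by \eqref{eq:evol}, the relation $\sigma_3\varphi^n=\Omega_n^{-1}L\varphi^n$ and Lemma \ref{lem:g},
\[
\pt_P(\varphi^n|g)=\Omega_n^{-1}\langle\varphi^n,K^*g+L\dot g\rangle=\Omega_n^{-1}(\varphi^n|g).
\]
The function $\Omega_n+P$ solves the same differential equation.
\end{proof}

\section{The Infinite Momentum Limit}\label{sec:limit}

We pass to the variable $x=p_1/P$ and write $\widetilde\varphi(x)=\varphi(P(x-\frac12))$. The double integrals in Lemma \ref{lem:gsr} are invariant under this change of variables, while $dk=P\,dx$.

\begin{lem}[Compactness and Lower Bound]\label{lem:lower}
Let $P\to\infty$ along a sequence, and let $\varphi_P\in\QQ$ satisfy $|(\varphi_P|\varphi_P)|\le CP$ and $\af_P(\varphi_P)\le C$. Then, along a subsequence,
\[
\widetilde\varphi_P\to(\phi\mathbf 1_{(0,1)},0)\ \text{ in }L^2(\R),\qquad \tf(\phi)\le\liminf2\,\af_P(\varphi_P).
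\]
\end{lem}

\begin{proof}
Write $f=\widetilde\varphi_P$ and $d(x)=\operatorname{dist}(x,[0,1])$.

\medskip
\textbf{Step 1 (The exterior region).} We have
\[
E_1+E_2\ge|p_1|+|p_2|-C=P+2Pd(x)-C .
\]
Dropping the nonnegative term $[V\varphi_P]^2$ from $\af_P(\varphi_P)$, we find
\[
2P\int d\,|f_+|^2\,dx+2P\|f_-\|^2\le C\|f\|^2+C/P\le C'(1+\|f_-\|^2).
\]
For large $P$, it follows that $\|f_-\|^2\le C/P$, that $\|f_+\|\le C$, and that
\begin{equation}\label{eq:ext}
\int_{d(x)>\varrho/P}|f_+|^2\,dx\le C/\varrho\qquad\text{for all }\varrho>0 .
\end{equation}

\medskip
\textbf{Step 2 (The endpoint regions).} Fix $\varrho$ and let $I_P=[-\varrho/P,1+\varrho/P]$. On $I_P$ we have $p_1,p_2\ge-\varrho$, so $\alpha_1$ and $\alpha_2$ stay away from $\pi/2$. Hence $g_+$ and $\Ck$ are bounded below on $I_P$ and $I_P\times I_P$ by a positive constant depending only on $\varrho$.

The term $a=b=+$ in Lemma \ref{lem:gsr} now shows that $w=f_+/\widetilde g_+$ is bounded in $H^{1/2}(I_P)$, and therefore in $L^4(I_P)$. Since $|f_+|\le|w|$, the $L^2$-mass of $f_+$ on $I_P\setminus[0,1]$ tends to zero. Letting $\varrho\to\infty$ in \eqref{eq:ext}, we conclude that $f_+\to0$ in $L^2(\R\setminus[0,1])$.

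\medskip
\textbf{Step 3 (The interior).} Along a subsequence, $w\to\phi$ in $L^2(0,1)$ and almost everywhere. For $x,y\in(0,1)$, we have $\widetilde g_+\to1$ and $\Ck\to1$ boundedly. Hence $f_+\to\phi$ in $L^2(0,1)$ and almost everywhere. Moreover, $\tan\alpha_j=\cos\theta_j/(1+\sin\theta_j)$, so Proposition \ref{prop:vac} gives
\[
2P\,\frac{r_+}{g_+}=2P(m_1\tan\alpha_1+m_2\tan\alpha_2)\to\frac{m_1^2}x+\frac{m_2^2}{1-x}.
\]
The lower bound follows from Lemma \ref{lem:gsr} and Fatou's lemma.
\end{proof}

\begin{lem}[Upper Bound]\label{lem:upper}
For $\chi\in C_c^\infty(0,1)$, let $\varphi_P=\chi(p_1/P)\,g$. Then, as $P\to\infty$,
\[
P^{-1}(\varphi_P|\varphi_P)\to\|\chi\|^2,\qquad2\,\af_P(\varphi_P)\to\tf(\chi).
\]
\end{lem}

\begin{proof}
We have $|\widetilde\Psi|\le1$, and $\widetilde\Psi\to\vv\mathbf 1_{(0,1)}$ and $\widetilde g\to(\mathbf 1_{(0,1)},0)$ for $x\ne0,1$. This gives the first limit. Since $2\,r\cdot g=m_1\cos\theta_1+m_2\cos\theta_2$, the equality in Lemma \ref{lem:gsr} reads
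\[
2\,\af_P(\varphi_P)=\int P(m_1\cos\theta_1+m_2\cos\theta_2)|\chi|^2\,dx+\frac1\pi\iint_{\R^2}\widetilde\Psi(x)\cdot\widetilde\Psi(y)\frac{|\chi(x)-\chi(y)|^2}{(x-y)^2}.
\]
Dominated convergence gives the second limit.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:spec}}
Let $\beta_n$ and $\varphi^n(P)$ be as in Proposition \ref{prop:flow}. Note that $2P(\Omega_n-P)\to\beta_n$ as $P\to\infty$.

\medskip
\textbf{Step 1 ($\beta_n\le M_n^2$).} Let $\mathcal F\subset C_c^\infty(0,1)$ be a subspace of dimension $n+1$. For each $P$, there is a unit vector $\chi\in\mathcal F$ such that $\chi(p_1/P)g$ satisfies the $n$ constraints in \eqref{eq:minmax}. The limits in Lemma \ref{lem:upper} are uniform on the unit sphere of $\mathcal F$. Therefore
\[
\beta_n\le\max\{\tf(\chi):\chi\in\mathcal F,\ \|\chi\|=1\}.
\]
Since $C_c^\infty(0,1)$ is a form core, the infimum over $\mathcal F$ equals $M_n^2$.

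\medskip
\textbf{Step 2 ($\beta_n\ge M_n^2$).} For every finite linear combination, \eqref{eq:norm} gives
\[
2\,\af_P\Big(\sum c_j\varphi^j\Big)=\sum2(\Omega_j-P)\Omega_j|c_j|^2\to\sum\beta_j|c_j|^2 .
\]
By Lemma \ref{lem:lower} and a diagonal argument, along a sequence $P\to\infty$ we have
\begin{equation}\label{eq:subseq}
\widetilde\varphi^{\,j}(P)\to(\psi_j\mathbf 1_{(0,1)},0)\quad\text{in }L^2\text{ for all }j .
\end{equation}
The $\psi_j$ are orthonormal by \eqref{eq:norm}. Lemma \ref{lem:lower} also gives $\tf(\sum c_j\psi_j)\le\sum\beta_j|c_j|^2$. By the min--max principle, $M_n^2\le\beta_n$.

\medskip
\textbf{Step 3 (All momenta).} We have shown that $\Omega_n(P)=\omega_n(P)$ for $P>0$. Since the vacuum angles are odd, the reflection $k\mapsto-k$ conjugates $A_P$ to $A_{-P}$. This covers $P<0$.

Finally, $A_P-A_0=\sigma_3(T_P-T_0)\to0$ in operator norm as $P\to0$. Under such a perturbation, the total algebraic multiplicity inside a circle in the resolvent set of $A_0$ is constant for small $P$; see \cite[Chapter IV, \S\S3.4--3.5]{Ka}. This determines the spectrum of $A_0$. The last assertion of the theorem is contained in Proposition \ref{prop:spec}. \qed

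\subsection*{Proof of Theorem \ref{thm:wave}}
Item (i) is \eqref{eq:norm}. The limits in \eqref{eq:subseq} are orthonormal with $\tf(\psi_n)\le M_n^2$. By induction on $n$, each $\psi_n$ solves \eqref{eq:tH} with eigenvalue $M_n^2$. Counting multiplicities shows that $(\psi_n)$ is a basis.

\medskip
\textbf{Step 1 (Convergence without subsequences).} Fix $n$ and write $\varphi=\varphi^n(P)$ and $\omega=\omega_n(P)$. By Lemma \ref{lem:lower}, it suffices to show that $\int\widetilde\varphi_+\chi\,dx$ has a limit as $P\to\infty$ for every real $\chi\in C_c^\infty(0,1)$. This integral equals $\langle\varphi_+,\chi_P\rangle$, where
\[
\chi_P(k)=P^{-1}\chi(\tfrac12+k/P),\qquad\dot\chi_P=-(k\chi_P/P)' .
\]
By \eqref{eq:evol},
\[
\pt_P\langle\varphi_+,\chi_P\rangle=\omega^{-1}\langle V\varphi,|D|(\dot e_+\chi_P)\rangle+\langle\varphi_+,(b\chi_P)'\rangle,\qquad b=\frac{E_1-E_2}{2\omega}-\frac kP .
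\]
On the support of $\chi_P$, both $p_1$ and $p_2$ are positive. Proposition \ref{prop:vac} shows that $E_m-|p|\in L^\infty$ and $E_m'-\operatorname{sgn}p\in L^2$. Since $\omega=P+O(P^{-1})$, both $\|b\|_{L^\infty}$ and $\|b'\|_{L^2}$ are $O(P^{-1})$ on this support.

Furthermore, $\|\chi_P\|_{L^\infty}=O(P^{-1})$ and $\|\chi_P'\|=O(P^{-3/2})$, while $\dot e_+$ is bounded in $H^1$. Hence
\[
\|(b\chi_P)'\|+\omega^{-1}\|(\dot e_+\chi_P)'\|=O(P^{-2}).
\]
Step 1 in the proof of Lemma \ref{lem:lower} gives $\|\varphi\|=O(P^{1/2})$. So the derivative above is $O(P^{-3/2})$, which is integrable at infinity.

Thus \eqref{eq:subseq} holds as $P\to\infty$. Applying a constant unitary matrix to the $\varphi^n$ within each eigenspace, we can arrange that $\psi_n=\phi_n$. This proves (ii).

\medskip
\textbf{Step 2 (Decay constants).} By Proposition \ref{prop:vac}, the function $\cos\alpha_j$ is square integrable on $\{p_j<0\}$, and $\sin\alpha_j$ is square integrable on $\{p_j>0\}$. Together with the pointwise convergence noted above, this gives $\widetilde g\to(\mathbf 1_{(0,1)},0)$ in $L^2(\R)$. Consequently,
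\[
\frac{(\varphi^n|g)}{\omega_n+P}\to\frac12\int_0^1\phi_n\,dx\qquad\text{as }P\to\infty .
\]
The left side is independent of $P$ by Proposition \ref{prop:flow}. In view of \eqref{eq:g}, this is (iii). \qed

\appendix

\section{Construction of the Vacuum}\label{app}

We prove Proposition \ref{prop:vac}. Here primes denote $\pt_p$, and subscripts $p,q$ denote evaluation. We write
\[
u=(c,s)=(\cos\theta,\sin\theta),\qquad u^\perp=(-s,c),\qquad\gamma=\hh\cdot u^\perp=pc-ms .
\]
Fix a smooth odd function $\theta_0$ with $0\le\theta_0\le\pi/2$ on $\R_+$, such that the corresponding unit vector $u_0$ equals $\hh/|\hh|$ for $|p|\ge1$. Let $\mathcal X$ be the set of maps $u:\R\to\mathbb S^1$ with $v=u-u_0\in\QQ$. The vacuum energy relative to $u_0$ is
\begin{equation}\label{eq:energy}
\begin{aligned}
\EE(u)&=\frac1{8\pi}\iint\frac{|u_p-u_q|^2-|u_{0,p}-u_{0,q}|^2}{(p-q)^2}-\int\hh\cdot v\\
&=\frac14[v]^2+\frac12\langle|D|u_0,v\rangle-\int\hh\cdot v .
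\end{aligned}
\end{equation}
The integrals converge absolutely. Indeed, $u_0'\in L^2$, the integral $\int_{|q-p|>1}|u_{0,p}-u_{0,q}|(p-q)^{-2}dq$ is $O((1+|p|)^{-1})$, and $-\hh\cdot v=\frac12|\hh||v|^2$ for $|p|\ge1$.

\medskip
\textbf{Step 1 (A symmetric minimizer).} The functional $\EE$ is coercive and weakly lower semicontinuous in $v\in\QQ$, so it has a minimizer $u$. Using subscripts $e,o$ for even and odd parts, define the unit vector $\hat u=(\hat c,\hat s)$ by
\[
\hat c=(c_e^2+c_o^2+s_e^2)^{1/2},\qquad\hat s=\operatorname{sgn}(p)\,|s_o| .
\]
Let $p,q>0$. Let $\kappa_1\ge\kappa_2\ge0$ be the values of a symmetric decreasing kernel at $p-q$ and $p+q$. Summing $u_p\cdot u_q$ against this kernel over the four points $(\pm p,\pm q)$ gives
\[
2(\kappa_1+\kappa_2)\,u_e(p)\cdot u_e(q)+2(\kappa_1-\kappa_2)\,u_o(p)\cdot u_o(q).
\]
By the Cauchy--Schwarz inequality, this does not decrease when $u$ is replaced by $\hat u$. Neither do the even parts of $\hh\cdot u$ and $u_0\cdot u$.

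Taking the kernel $z^{-2}\mathbf 1_{|z|\le1}$ shows that $\hat u\in\mathcal X$. Taking $z^{-2}$ shows that $\EE(\hat u)\le\EE(u)$. We may therefore assume that $\theta$ is odd with $0\le\theta\le\pi/2$ on $\R_+$. Then $\theta-\theta_0\in\QQ$.

Varying $\theta$ in a direction $\zeta\in\QQ\cap L^\infty$ gives the weak form of \eqref{eq:gap},
\begin{equation}\label{eq:EL}
\frac12\langle|D|u,\zeta u^\perp\rangle=\frac1{4\pi}\iint\frac{\sin(\theta_p-\theta_q)(\zeta_p-\zeta_q)}{(p-q)^2}=\int\gamma\zeta .
\end{equation}
For scalar $a$, we have $(u_p-u_q)\cdot(a_pu_p-a_qu_q)=\frac12(a_p+a_q)|u_p-u_q|^2$. Splitting a vector field $\psi\in\QQ\cap L^\infty$ along $u$ and $u^\perp$, we deduce that
\begin{equation}\label{eq:super}
\frac12\langle|D|u,\psi\rangle\ge\int\gamma\,u^\perp\cdot\psi\qquad\text{if }\psi\cdot u\ge0 .
\end{equation}

\medskip
\textbf{Step 2 (Continuity).} Let $\mathcal P_y$ be the Poisson kernel and $u^y=(c^y,s^y)=\mathcal P_y*u$. Then $-\pt_yu^y(p)=\langle|D|u,\mathcal P_y(p-\cdot)\rangle$. For $p>0$, apply \eqref{eq:super} with
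\[
\psi=(\mathcal P_y(p-\cdot),0)\qquad\text{and}\qquad\psi=\tfrac12\big(0,\mathcal P_y(p-\cdot)-\mathcal P_y(p+\cdot)\big).
\]
This gives $\pt_yc^y\le2\mathcal P_y*(|\cdot|\,c)$ and $\pt_ys^y\le2m$. Since $c\in L^2\cap L^\infty$, we obtain for $0<y\le1$ and almost every $p>0$ that
\begin{equation}\label{eq:lsc}
c\ge c^y-C(p)\,y,\qquad s\ge s^y-2my,
\end{equation}
with $C(p)$ locally bounded on $[0,\infty)$. As $c^y,s^y\in[0,1]$ there, it follows that
\[
|u-u^y|^2\le1-|u^y|^2+(2C(p)+4m)\,y .
\]
Next,
\[
1-|u^y(p)|^2=\frac12\iint\mathcal P_y(p-q)\mathcal P_y(p-q')\,|u_q-u_{q'}|^2\,dq\,dq',
\]
and $\mathcal P_y(a)\mathcal P_y(b)\le(a-b)^{-2}$. The region $|q-q'|\le\sqrt y$ thus contributes $o(1)$ as $y\to0$, and its complement contributes $O(\sqrt y)$, uniformly in $p$. By symmetry, $u^y\to u$ in $L^\infty_{\mathrm{loc}}(\R)$, so $u$ is continuous.

For fixed $y$, we have $s^y(p)\to1$ as $p\to\infty$. Hence \eqref{eq:lsc} gives $\theta(\pm\infty)=\pm\pi/2$. In particular, $\theta$ is uniformly continuous.

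\medskip
\textbf{Step 3 (Smoothness).} For $0<\tau\le1$, put $\eta=\theta(\cdot+\tau)-\theta$ and $\theta^t=\theta+t\eta$. Subtracting \eqref{eq:EL} from its translate gives
\begin{equation}\label{eq:diff}
\frac1{4\pi}\iint a(p,q)\frac{(\eta_p-\eta_q)(\zeta_p-\zeta_q)}{(p-q)^2}+\int b\,\eta\zeta=\tau\int c(\cdot+\tau)\,\zeta,
\end{equation}
where
\[
a=\int_0^1\cos(\theta^t_p-\theta^t_q)\,dt,\qquad b=\int_0^1(p\sin\theta^t+m\cos\theta^t)\,dt .
\]
By Step 2, $a\ge\frac12$ in a fixed strip around the diagonal, and $b\ge\frac12|p|-C$. Also $|a|\le1$. Taking $\zeta=\eta$ yields $\|\eta\|_\QQ^2\le C(\|\eta\|^2+\tau^2)$. Since $\|\eta\|_{H^{-1}}\le\tau\|\theta'\|_{H^{-1}}$, interpolation gives $\|\eta\|_\QQ\le C\tau$. Thus $\theta'\in\QQ$.

From now on let $\eta=\theta'$. Dividing \eqref{eq:diff} by $\tau$ and passing to the limit, we get
\[
(|D|+W)\eta=F:=2c+\frac1\pi\int\frac{(1-\cos(\theta_p-\theta_q))(\eta_p-\eta_q)}{(p-q)^2}\,dq,\qquad W=2\,\hh\cdot u .
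\]
The function $p(\theta-\theta_0)^2$ has an integrable derivative, so $W-2|p|$ is bounded. Since $\eta\in L^4$, the function $\theta$ is H\"older continuous of order $3/4$, and hence $F\in L^2$. Lemma \ref{lem:dom} gives $\eta\in\DD$.

Suppose inductively that $\eta,\dots,\eta^{(n-1)}\in\DD$. Then $\gamma=\frac12u^\perp\cdot|D|u\in H^n$ and $W'=2s+2\gamma\eta$. Multiplication by $1-\cos(\theta-\theta(\cdot-z))$ has norm $O(\min(1,z^2))$ on $H^n$, so $F\in H^n$. It follows that $(|D|+W)\eta^{(n-1)}\in H^1$, and Lemma \ref{lem:dom} gives $\eta^{(n)}\in\DD$. Hence $\theta'\in H^\infty\cap\DD$, and \eqref{eq:vec} holds classically.

The functions $\gamma$ and $u\cdot|D|u$ belong to $H^\infty$. The remaining asymptotic statements therefore follow from
\[
pc=ms+\gamma,\qquad E=\hh\cdot u-\tfrac12u\cdot|D|u,\qquad(\hh\cdot u)'=s+\gamma\theta' .
\]

\medskip
\textbf{Step 4 (Positivity and monotonicity).} At a zero of $c$, we would have $|D|c<0$, because $c\ge0$ and $c\not\equiv0$. This contradicts $Ec+\frac12|D|c=m$. So $c>0$. The scalar version of the calculation in Lemma \ref{lem:gsr} then gives, for $\psi\in\QQ$,
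\begin{equation}\label{eq:pos}
\mathfrak q(\psi):=\int E|\psi|^2+\frac12[\psi]^2\ge\frac1{4\pi}\iint c_pc_q\frac{|\psi_p/c_p-\psi_q/c_q|^2}{(p-q)^2}\ge0 .
\end{equation}
Differentiating \eqref{eq:vec} shows that $\mathfrak q(\eta u^\perp,\zeta u^\perp)=\int c\,\zeta$ for real $\zeta\in\QQ$. Write $\eta=\eta^+-\eta^-$ with the positive and negative parts, which are even, and take $\zeta=\eta^-$. Then
\[
\int c\,\eta^-\le\mathfrak q(\eta^+u^\perp,\eta^-u^\perp)=-\frac1{2\pi}\iint\frac{(c_pc_q+s_ps_q)\,\eta^+_p\eta^-_q}{(p-q)^2}\le0 .
\]
For the last inequality, note that the term with $s_ps_q$ folds onto $p,q>0$ with the positive kernel $(p-q)^{-2}-(p+q)^{-2}$. Hence $\theta'\ge0$.

\medskip
\textbf{Step 5 (Uniqueness).} Let $\tilde\theta$ be another nondecreasing solution with $\tilde\theta'\in H^\infty$ and the same limits. Then $\tilde\gamma\in L^2$, which implies $\tilde u\in\mathcal X$. Also $\tilde c>0$ as in Step 4.

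Put $\delta=\tilde u-u$. Since $u\cdot\delta=-\frac12|\delta|^2$, equation \eqref{eq:vec} gives
\[
\EE(\tilde u)-\EE(u)=\tfrac12\mathfrak q(\delta)\ge0 .
\]
The same holds with $u$ and $\tilde u$ exchanged, so $\mathfrak q(\delta)=0$. By \eqref{eq:pos}, $\delta=c\,(a_1,a_2)$ with constants $a_1,a_2$. The constraint $|\tilde u|=1$ becomes
\[
2a_1c+2a_2s+(a_1^2+a_2^2)c=0 .
\]
Letting $p\to\infty$ gives $a_2=0$, and then $a_1\in\{0,-2\}$. Since $\tilde c=(1+a_1)c>0$, we conclude that $\tilde u=u$. \qed

\end{document}
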